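\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remark}[lemma]{REMARK}

\newenvironment{knownresult}[1][THEOREM]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1.}] \itshape}{\end{trivlist}}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\reald}{\mathbb{R}^d}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\inv}{^{-1}}
\newcommand{\on}{\quad\text{ on }}
\newcommand{\und}{\quad\text{ and }\quad}
\DeclareMathOperator{\dist}{dist}

\title{A short construction of champagne subregions\\ with unavoidable bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Removing a locally finite family of pairwise disjoint closed balls, the bubbles, from a domain $U$ in $\reald$, $d\ge 2$, leaves a champagne subregion. The bubbles are unavoidable if Brownian motion almost surely meets one of them before it exits from $U$.

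Hansen and Netuka proved that every domain contains unavoidable bubbles whose capacities have an arbitrarily small sum, once they are divided by an iterated logarithm. Later they showed that any weight $h(r)$ with $\liminf_{r\to 0}h(r)=0$ will do.

We give a short proof of this stronger statement. It consists of one explicit superharmonic function, built from the distance to the nearest center, a volume count, and two applications of the minimum principle.
\end{abstract}

\section{Introduction and main theorem}

We fix a connected open set $U\ne\emptyset$ in $\reald$, $d\ge 2$, and write $B(x,r)$ and $\ov B(x,r)$ for open and closed balls. A relatively closed set $A\subset U$ is \emph{unavoidable} if, from every starting point $y\in U\setminus A$, Brownian motion almost surely hits $A$ before it leaves $U$. In terms of the harmonic measures $\mu_y^{U\setminus A}$ of $U\setminus A$, this means that $\mu_y^{U\setminus A}(A)=1$ for all $y\in U\setminus A$.

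Consider pairwise disjoint closed balls $\ov B(x,r_x)$ with radii in $(0,1)$, the \emph{bubbles}, whose centers form a set $X_A\subset U$ without accumulation points in $U$, and let $A$ be their union. We call $U\setminus A$ a \emph{champagne subregion} of $U$ if $\sup_{x\in X_A} r_x/\dist(x,\partial U)<1$ and, for unbounded $U$, $r_x\to 0$ as $x\to\infty$. The size of a bubble is measured by the capacity function $\vp$, where, for $0<t<1$,
\[
N(t):=\begin{cases}\log\frac 1t, & \text{ if } d=2,\\ t^{2-d}, & \text{ if } d\ge 3,\end{cases}
\und \vp(t):=1/N(t).
\]

Akeroyd \cite{akeroyd} found unavoidable bubbles in the unit disc with $\sum r_x$ as small as desired; see also Ortega-Cerd\`a and Seip \cite{ortega-seip}. For the unit ball and any $\ve>0$, Gardiner and Ghergu \cite{gardiner-ghergu} ($d\ge 3$) and Pres \cite{pres} ($d=2$) achieved the same for $\sum\vp(r_x)^{1+\ve}$. Hansen and Netuka \cite[Theorems 1.1 and 1.2]{HN1} then passed to arbitrary $U$ and to the $n$-fold iterated logarithm $\log^{(n)}$.

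\begin{knownresult}[THEOREM A]
Given $n\in\nat$ and $\delta>0$, the set $U$ has a champagne subregion $U\setminus A$ with unavoidable $A$ and
\[
\sum\nolimits_{x\in X_A}\vp(r_x)\Bigl(\log^{(n)}\frac 1{\vp(r_x)}\Bigr)\inv<\delta .
\]
For $d\ge 3$, the same is true with $\log^{(n)}(1/r_x)$ in place of $\log^{(n)}(1/\vp(r_x))$.
\end{knownresult}

In \cite{HN2} they removed the restriction to iterated logarithms. We shall prove their result in the following form (cf.\ \cite[Theorem 1.1]{HN3}).

\begin{theorem}\label{main}
Let $0<t_0\le 1$ and let $h\colon(0,t_0)\to(0,\infty)$ satisfy $\liminf_{t\to 0}h(t)=0$. Given $\delta>0$, the set $U$ has a champagne subregion $U\setminus A$, with all radii less than $t_0$, such that $A$ is unavoidable and
\begin{equation}\label{small}
\sum\nolimits_{x\in X_A}\vp(r_x)\,h(r_x)<\delta .
\end{equation}
\end{theorem}

Theorem A is the case $h(t)=1/\log^{(n)}(1/\vp(t))$, respectively $h(t)=1/\log^{(n)}(1/t)$, with $t_0$ so small that $h$ is defined and positive. The choice $h=f\circ\vp$ gives \cite[Theorem 6.1]{HN1}. The condition on $h$ cannot be relaxed, unless $d=2$ and the complement of $U$ is polar (see \cite[Section 1]{HN3}).

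The proofs in \cite{HN1,HN2} start with the unit ball and with bubbles centered on concentric spheres. They compare the Green potential of point masses at the centers with that of surface measure, iterate the resulting hitting estimate by means of a criterion for unavoidable sets, and reach a general $U$ through a second covering. In \cite[Section 5]{HN3} the construction is simplified, for $\lim_{t\to0}h(t)=0$, and extended to balayage spaces. That approach rests on a Green function, on the representation of potentials by measures, and on another criterion for unavoidable sets.

None of these tools is needed below. We spread the centers through a solid layer, and then a barrier can be written down which, at each point, involves only the nearest bubble. It shows that a single layer, of any shape, can be made almost impassable at a cost in capacity which stays bounded as the radii tend to zero.

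The use of an exhaustion and of separated nets, and the idea of fixing the total capacity of a layer before letting the radii shrink, come from \cite{HN1,HN2}. Our relation $\vp(r)\approx a^d$ between the radius $r$ and the spacing $a$ is the critical scaling of the ``crushed ice'' problem; see Rauch and Taylor \cite{rauch-taylor}, and Cioranescu and Murat \cite{cioranescu-murat}, who use explicit radial test functions around the holes. For $d\ge3$, an eigenvalue bound analogous to our Proposition~\ref{dense} is given by Stollmann and Stolz \cite{stollmann-stolz}. No result of these papers enters the proof.

Section 2 contains the barrier. The bubbles are chosen in Section 3, and Section 4 shows that they are unavoidable.

\section{A barrier for dense sets of bubbles}

We use two textbook facts (see \cite[Chapter 3]{armitage-gardiner}). A continuous function is superharmonic if its value at each point is at least its mean over all sufficiently small spheres about that point. If $W$ is a bounded open set, a function which is continuous on $\ov W$ and superharmonic on $W$ attains its minimum on $\partial W$ (minimum principle).

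\begin{proposition}\label{dense}
Let $0<r<a<1$, let $B:=B(z,\rho)$, and let $X$ be a finite set such that the balls $B(x,a)$, $x\in X$, cover $\ov B$. Let $E$ be the union of the balls $\ov B(x,r)$, $x\in X$. If $u\ge 0$ is continuous on $\ov B$, superharmonic on $B$, and $u\ge 1$ on $E\cap\ov B$, then
\begin{equation}\label{estimate}
u(z)\ge 1-\frac{2a^d}{\rho^2\vp(r)}\,.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $z$ lies in $W:=B\setminus E$. Let
\[
g(t):=2a^d\bigl(N(r)-N(t)\bigr)+r^2-t^2,\qquad r\le t\le a .
\]
Since $-N'(t)\ge t^{1-d}$, we have $g'(t)\ge 2t\bigl((a/t)^d-1\bigr)\ge 0$. So $g$ is increasing, and
\begin{equation}\label{g-bounds}
0=g(r)\le g\le g(a)\le 2a^dN(r).
\end{equation}
On $\ov W$ we have $r\le\dist(\cdot,X)<a$, and hence a continuous function is defined by
\[
s(y):=|y-z|^2+g\bigl(\dist(y,X)\bigr),\qquad y\in\ov W .
\]

We claim that $s$ is superharmonic on $W$. Let $y_0\in W$ and let $x$ be a point of $X$ nearest to $y_0$, so that $r<|y_0-x|<a$. The function
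\[
s_x(y):=|y-z|^2+g(|y-x|)
\]
is harmonic near $y_0$, because $N(|y-x|)$ is harmonic there and $|y-z|^2-|y-x|^2$ is affine in $y$. Since $g$ is increasing, $s\le s_x$ near $y_0$, with equality at $y_0$. So the mean of $s$ over a small sphere about $y_0$ is at most $s_x(y_0)=s(y_0)$, and the claim follows.

Every point of $\partial W$ belongs to $\partial B$, where $s\ge\rho^2$, or to $E$, where $u\ge 1$. As $u$ and $s$ are nonnegative, $\rho^2u+s\ge\rho^2$ on $\partial W$. By the minimum principle, this inequality holds at $z$. Finally, $s(z)\le 2a^d/\vp(r)$, by (\ref{g-bounds}).
\end{proof}

\begin{remark}{\rm
For $d=2,3$, the function $g/d$ is the classical expression for the mean time which Brownian motion, reflected at $\partial B(x,a)$, needs to reach $\ov B(x,r)$. Thus (\ref{estimate}) may be read as comparing the time needed to find a bubble, of order $a^d/\vp(r)$, with the time needed to leave $B$, of order $\rho^2$.}
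\end{remark}

\section{Exhaustion of the domain, choice of bubbles}

Let $h$ and $\delta$ be as in Theorem \ref{main}. We take bounded open sets $V_n\ne\emptyset$, $n\in\nat$, with $\ov V_n\subset V_{n+1}$ and union $U$. The open sets
\[
S_n:=V_{2n+1}\setminus\ov V_{2n-1}
\]
are pairwise disjoint, and a compact subset of $U$ meets only finitely many of them.

Let us fix $n\in\nat$. Since $\partial V_{2n}$ is a compact subset of $S_n$, there is $\rho_n\in(0,1/n)$ such that the layer $L_n:=\{y\in\reald\colon\dist(y,\partial V_{2n})\le\rho_n\}$ satisfies
\begin{equation}\label{layer}
B(x,\rho_n)\subset S_n\qquad\text{ for every }x\in L_n .
\end{equation}
Writing $|\cdot|$ for volume, we put
\[
c_n:=\frac{2^{d+1}n\,|S_n|}{\rho_n^2\,|B(0,1)|}\,.
\]
Only now do we choose a radius $r_n\in(0,t_0)$. It determines a spacing $a_n>0$ by
\begin{equation}\label{spacing}
\frac{2a_n^d}{\rho_n^2\,\vp(r_n)}=\frac 1n\,.
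\end{equation}
If $r\to 0$, then $\vp(r)\to 0$ and $\vp(r)/r^d\to\infty$. So $2r_n<a_n<\rho_n$ whenever $r_n$ is small enough. Since $\liminf_{t\to0}h(t)=0$, we may therefore choose $r_n$ such that
\begin{equation}\label{radius}
2r_n<a_n<\rho_n\und c_n\,h(r_n)<2^{-n}\delta .
\end{equation}

Let $X_n$ be a maximal subset of $L_n$ whose points have mutual distances at least $a_n$. By maximality, the balls $B(x,a_n)$, $x\in X_n$, cover $L_n$. The balls $B(x,a_n/2)$, $x\in X_n$, are pairwise disjoint and, by (\ref{layer}), contained in $S_n$. Hence $\#X_n\,(a_n/2)^d\,|B(0,1)|\le|S_n|$ which, by (\ref{spacing}), says that
\begin{equation}\label{count}
\#X_n\,\vp(r_n)\le c_n .
\end{equation}

Let $A$ be the union of the balls $\ov B(x,r_n)$, $x\in X_n$, $n\in\nat$. Since $\ov B(x,r_n)\subset B(x,a_n/2)\subset S_n$, these balls are pairwise disjoint and their centers do not accumulate in $U$. Moreover, $r_n<\dist(x,\partial U)/2$ for $x\in X_n$, by (\ref{layer}) and (\ref{radius}), and $r_n<1/n$. So $U\setminus A$ is a champagne subregion of $U$. It satisfies (\ref{small}), since, by (\ref{count}) and (\ref{radius}),
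\[
\sum\nolimits_{n\in\nat}\#X_n\,\vp(r_n)\,h(r_n)\le\sum\nolimits_{n\in\nat}c_n\,h(r_n)<\delta .
\]

\section{Proof that the bubbles are unavoidable}

Let $u(y):=\mu_y^{U\setminus A}(A)$ for $y\in U\setminus A$, and $u:=1$ on $A$. Then $0\le u\le 1$ and $u$ is harmonic on $U\setminus A$. Each boundary point of $U\setminus A$ in $U$ lies on a bubble, and so is regular for the Dirichlet problem by the exterior ball condition (see \cite[Chapter 6]{armitage-gardiner}). Hence $u$ is continuous on $U$. It is also superharmonic on $U$, the mean value inequality being trivial at the points of $A$.

Let $n\in\nat$ and $z\in\partial V_{2n}$. The ball $\ov B(z,\rho_n)$ lies in $L_n\subset U$, and is therefore covered by the balls $B(x,a_n)$, $x\in X_n$. By Proposition \ref{dense} and (\ref{spacing}), $u(z)\ge 1-1/n$. The minimum principle now gives
\[
u\ge 1-\frac 1n\on\ V_{2n}.
\]
Letting $n\to\infty$ we obtain $u=1$ on $U$. Thus $A$ is unavoidable, and Theorem~\ref{main} is proved.\qed

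\end{document}
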